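\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\hH}{\widehat{\mathrm{H}}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
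\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mirabolic invariant functionals]{Mirabolic invariant functionals on representations of $GL(n,\CC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dimension of the space of functionals invariant under the real mirabolic subgroup on every standard module of $GL_n(\CC)$. It is the minimal number of generators of the ideal of an explicit union of linear subspaces. This gives multiplicity one for all irreducible representations outside an explicit set of parameters, with no assumption of distinction, and it extends Kemarsky's theorem on automatic $GL_n(\RR)$-invariance. On generic representations the dimensions that occur are exactly $1$ and the integers between $n/2$ and $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

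Throughout, $G=GL_n(\CC)$, $H=GL_n(\RR)$, and $P\le H$ is the mirabolic subgroup, the stabilizer of the row vector $(0,\dots,0,1)$. Representations are smooth Fr\'echet representations of moderate growth, and irreducible ones are assumed admissible. We write $V^*$ for the continuous dual, $|\cdot|$ for the usual absolute value, and $\NN=\{0,1,2,\dots\}$.

Kemarsky \cite{K1} proved that $(V^*)^P=(V^*)^H$ if $V$ is an irreducible representation of $G$ which is distinguished, that is, $(V^*)^H\ne0$. We study $(V^*)^P$ without assuming that $V$ is distinguished or irreducible.

A \emph{parameter} is a pair $\lambda=(a,c)\in\CC^n\times\CC^n$ with all $a_i+c_i\in\ZZ$. It defines characters
$$\chi_i(z)=z^{a_i}\bar z^{-c_i}:=(z/|z|)^{a_i+c_i}|z|^{a_i-c_i}$$
of $\CC^\times$. Using normalized induction from the upper triangular subgroup $B$, put
$$\pi(\lambda)=\chi_1\times\dots\times\chi_n,\qquad I(\lambda)=\pi(\lambda)\otimes|\det|^{-1},\qquad k(\lambda)=\sum_i(c_i-a_i).$$
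A scalar $r>0$ acts on $I(\lambda)$ by $r^{-n-k(\lambda)}$. Write $j\succ i$ if $a_j-a_i$ and $c_i-c_j$ are both positive integers. We call $\lambda$ \emph{standard} if there are no $i<j$ with $j\succ i$. The corresponding $I(\lambda)$ are the standard modules of $G$ (Lemma \ref{order}). So every irreducible $V$ is the unique irreducible quotient of such an $I(\lambda)$, with $\lambda$ unique up to renumbering. We call $\lambda$ the parameter of $V$.

A \emph{matching} of $\lambda$ is an involution $w\in S_n$, possibly the identity, such that
$$c_{w(i)}-a_i\in\NN\ \text{ for all } i,\qquad a_i\in\ZZ\ \text{ whenever } w(i)=i.$$
Equivalently, each factor of the Asai $L$-function of $V$ indexed by a cycle of $w$ has a pole at $s=1$. Let $R=\CC[t_1,\dots,t_n]$ and $\fm=(t_1,\dots,t_n)$, and define
$$\fp_w=(t_i+t_{w(i)}:1\le i\le n),\qquad \fa(\lambda)=\bigcap_{w\text{ a matching}}\fp_w .$$
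Let $\nu(\lambda)=\dim\fa(\lambda)/\fm\fa(\lambda)$, the minimal number of generators of $\fa(\lambda)$. If there is no matching, then $\fa(\lambda)=R$ and $\nu(\lambda)=1$. Our main result is the following.

\begin{thm}\label{main}
For every standard parameter $\lambda$,
$$\dim\big(I(\lambda)^*\big)^P=\nu(\lambda).$$
\end{thm}

For irreducible representations we deduce:

\begin{thm}\label{irred}
Let $V$ be an irreducible representation of $G$ with parameter $\lambda$.
\begin{enumerate}
\item We have $\dim(V^*)^P\le\nu(\lambda)$, with equality if $V$ is generic.
\item If $\lambda$ has no matching, then $\dim(V^*)^P\le1$. This applies whenever $k(\lambda)\notin\NN$, and so whenever the central character is unitary.
\item If $V$ is generic and $\lambda$ has a matching, then
$$n/2\le\dim(V^*)^P\le n,$$
and every integer in this range occurs.
\item If $k(\lambda)=0$, then $\dim(V^*)^P\le n$, whether or not $V$ is generic.
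\end{enumerate}
\end{thm}

Thus $(G,P)$ is not a Gelfand pair for $n\ge2$. For $n\ge 3$, a generic representation has multiplicity one if and only if its parameter has no matching.

The Langlands parameter of $I(\lambda)$ is the sum of the characters $\eta_i=\chi_i|\cdot|^{-1}$. It is \emph{conjugate-orthogonal} if there is an involution $w$ with $\eta_{w(i)}(z)=\eta_i(\bar z)^{-1}$ for all $i$, and $\eta_i(-1)=1$ whenever $w(i)=i$.

\begin{thm}\label{auto}
A standard module $I$ satisfies $(I^*)^P=(I^*)^H$ if and only if it is distinguished, and if and only if its Langlands parameter is conjugate-orthogonal. In that case $(V^*)^P=(V^*)^H$ for every quotient $V$ of $I$.
\end{thm}

This contains Kemarsky's theorem, since a module with a distinguished quotient is distinguished. It is stronger even for irreducible $V$. Many irreducible representations with conjugate-orthogonal parameter are not distinguished \cite[Theorem 1.2]{PWZ}, and for them we get $(V^*)^P=0$.

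Kemarsky's proof follows Bernstein and Offen \cite{O} and uses invariant distributions. The closest later result that we know is due to Chen, Sun and Weng \cite{CSW}. They show that $V\hot\Sch(\RR^n)$ has at most one $H$-invariant functional, up to scalars, for irreducible $V$. The case $k(\lambda)\notin\NN$ of Theorem \ref{irred}(2) follows quickly from this. For $k(\lambda)\in\NN$ their theorem does not bound $(V^*)^P$, because an invariant distribution on $\RR^n\setminus\{0\}$ need not extend invariantly to $\RR^n$. The obstruction is related to the exceptional poles of the Asai $L$-function studied by Yadav \cite{Y}, where the matching condition appears for parameters in general position.

The proof of Theorem \ref{main} has two steps. Let $\Sch=\Sch_n$ be the Schwartz space of row vectors in $\RR^n$, with $(h\Phi)(x)=\Phi(xh)$. We write $\Ho_i$ for Schwartz homology.

\smallskip\noindent
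Step 1: We extend the uniqueness theorem of \cite{CSW}, for $\CC/\RR$, to standard modules and to all homological degrees.

\begin{prop}\label{RS}
If $\lambda$ is standard, then $\Ho_i(H,\pi(\lambda)\hot\Sch)$ is one-dimensional for $i=0$ and vanishes for $i>0$.
\end{prop}

\noindent
Step 2: We compute the contribution of the origin of $\RR^n$ in a formal family. For $d\ge1$ let $\pi_d=\pi_d(\lambda)$ be induced from the representation of $B$ on $R/\fm^d$ in which an element with diagonal $(z_1,\dots,z_n)$ acts by
$$\prod_i\chi_i(z_i)\exp(t_i\log|z_i|).$$
So $\pi_1=\pi(\lambda)$, and $R$ acts on $\pi_d$ by $G$-endomorphisms. For a representation $E$ of $H$ put
$$\hH_i(E)=\varprojlim_d\Ho_i(H,\pi_d\hot E).$$
This is a module over $\hR=\CC[[t_1,\dots,t_n]]$. Let $\Sym^m=\Sym^m(\CC^n)$.

\begin{prop}\label{origin}
Suppose $\operatorname{Re}c_1\le\dots\le\operatorname{Re}c_n$, and let $m\in\NN$. The spaces $\Ho_i(H,\pi_d\otimes\Sym^m)$ are finite-dimensional, and they vanish unless $m=k(\lambda)$. If $m=k(\lambda)$, then $\hH_i(\Sym^m)=0$ for $i>0$, and $\hH_0(\Sym^m)$ has a finite increasing filtration with quotients $\hR/\fp_w\hR$, one for each matching $w$. In this filtration $w'$ comes before $w$ whenever $\fp_{w'}\subsetneq\fp_w$.
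\end{prop}

In Step 1 we remove an extremal character from the left or from the right. This idea comes from Chan's treatment of standard modules in the split case \cite{Chan}. Step 2 builds on the orbit analysis of \cite{K2} and on the filtration of $\pi\otimes\Sym^m$ used in \cite{Y}. Suzuki and Tamori \cite{ST} carry out a similar orbit analysis in Schwartz homology for linear periods.

One would like the bound $\dim(V^*)^P\le n$ for every irreducible $V$. Theorem \ref{irred} gives it except when $V$ is non-generic, $\lambda$ has a matching and $k(\lambda)\ge1$. In that case we prove only the bound $\nu(\lambda)$, which can exceed $n$ (Remark \ref{star}).

\section{Notation and preliminaries}

\begin{lem}\label{order}
If two standard parameters differ by a renumbering, their principal series are isomorphic.
\end{lem}

\begin{proof}
Standard numberings are linear extensions of the partial order $\succ$. Any two are therefore connected by swaps of adjacent incomparable indices. For such indices the representation $\chi_i\times\chi_j$ of $GL_2(\CC)$ is irreducible and isomorphic to $\chi_j\times\chi_i$ \cite[Theorem 6.2]{JL}. Now use induction in stages.
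\end{proof}

The Langlands numbering, with $\operatorname{Re}(a_i-c_i)$ non-increasing, is standard. So is any numbering with $\operatorname{Re}c_i$ non-decreasing. The Langlands quotient is generic if and only if $I(\lambda)$ is irreducible \cite{V}. In that case no two indices are comparable under $\succ$, since renumbering does not change the length of a principal series. Unitary principal series of $G$ are irreducible.

Let $S$ be an almost linear Nash group with maximal compact subgroup $K$, and put $\delta_S=|\det\operatorname{Ad}_{\fs}|$. A representation is \emph{acyclic} if its Schwartz homology vanishes in all degrees, including $0$. We use the following results of Chen and Sun \cite{CS}.

\begin{enumerate}
\item[(S1)] (Theorem 7.7, Proposition 1.9.) The complex $(\Lambda^\bullet(\fs_\CC/\fk_\CC)\otimes E)_K$ computes $\Ho_*(S,E)$. In particular, short exact sequences give long exact sequences. The space $\Ho_0(S,E)$ is the space of coinvariants. If it is finite-dimensional, its dual is $(E^*)^S$.
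\item[(S2)] (Shapiro's lemma, Theorem 7.5.) If $S\le H$ is a Nash subgroup and $\ind$ denotes unnormalized Schwartz induction, then $\Ho_*(H,\ind_S^HE)=\Ho_*(S,E\otimes\delta_S^{-1})$.
\item[(S3)] (Borel's lemma, Propositions 8.2 and 8.3, and Lemma 8.4.) Let $\mathcal E$ be a tempered $H$-equivariant bundle on a Nash manifold $Y$, and let $Z$ be a closed invariant Nash submanifold with complexified conormal bundle $\mathcal N^*$. Then $\Sch(Y,\mathcal E)/\Sch(Y\setminus Z,\mathcal E)$ is the inverse limit of the spaces of jets along $Z$, with graded pieces $\Sch(Z,\mathcal E\otimes\Sym^j\mathcal N^*)$, $j\in\NN$. If these pieces have finite-dimensional homology, then homology commutes with the limit.
\end{enumerate}

We also use repeatedly that $\varprojlim$ is exact on inverse sequences of finite-dimensional vector spaces.

\begin{lem}\label{vanish}
Let $S=L\ltimes N$ with $N$ unipotent and $K\le L$. Let $\zeta\in\mathfrak l_\CC\setminus\fk_\CC$ be fixed by $L$. If $\zeta$ acts invertibly on the Lie algebra homology $\Ho_*(\fn_\CC,E)$, then $E$ is acyclic.
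\end{lem}

\begin{proof}
The ideal $\mathfrak i=\CC\zeta+\fn_\CC$ is $K$-stable and meets $\fk_\CC$ trivially. The hypothesis gives $\Ho_*(\mathfrak i,E)=0$. Filter the complex in (S1) by the number of factors outside $\mathfrak i$. The graded complexes are the $K$-coinvariants of the exact complexes $\Lambda^p(\fs_\CC/(\fk_\CC+\mathfrak i))\otimes\Lambda^\bullet\mathfrak i\otimes E$. They are exact by averaging over $K$.
\end{proof}

Identify $\fg_\CC$ with $\fh_\CC\oplus\fh_\CC$ by means of holomorphic and antiholomorphic derivatives. Then $\fh_\CC$ is the diagonal, and $\pi(a,c)$ has infinitesimal character $(a,-c)$. The next lemma is a form of Wigner's lemma.

\begin{lem}\label{wigner}
If $a$ is not a permutation of $c$, then $\pi_d(a,c)$ is $H$-acyclic.
\end{lem}

\begin{proof}
Since $\pi_d$ is an iterated extension of copies of $\pi_1$, we may take $d=1$. Let $u$ be central in $U(\fh_\CC)$, with antipode $\check u$. The central element $u\otimes1-1\otimes\check u$ lies in $\fh_\CC U(\fg_\CC)$, so it acts by zero on the coinvariants of any $(\fg_\CC,O(n))$-module. Projective $(\fg_\CC,O(n))$-modules are projective over $(\fh_\CC,O(n))$. Resolving the $O(n)$-finite vectors of $\pi_1$, we see that this element acts by zero on $\Ho_*(H,\pi_1)$. But it acts on $\pi_1$ by the scalar $u(a)-u(c)$, which is non-zero for a suitable $u$.
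\end{proof}

Finally, we need a special case of the theorem of Casselman and Osborne.

\begin{thm}[\cite{CO}]\label{CO}
Let $U$ be the unipotent radical of the stabilizer of $\CC e_1$ in $GL_m(\CC)$. Let $E$ be any module over the complexified Lie algebra of $GL_m(\CC)$ with infinitesimal character $(a,-c)$. Let $\xi$ be the antiholomorphic derivative of $y\mapsto\diag(y,1,\dots,1)$ at $y=1$. Then $\prod_j(\xi+c_j-\frac{m-1}2)$ annihilates $\Ho_*(\mathfrak u_\CC,E)$.
\end{thm}

\section{Propositions \ref{RS} and \ref{origin} imply Theorems \ref{main} and \ref{auto}}

\begin{lem}\label{radical}
Let $A$ be an ideal of a Noetherian ring $O$. Suppose that $D=O/A$ has a finite increasing filtration with quotients $O/\fp_1,\dots,O/\fp_r$, where the $\fp_i$ are distinct primes and $\fp_i\subset\fp_j$ implies $i\le j$. Then $A=\bigcap_i\fp_i$.
\end{lem}

\begin{proof}
The radical of $A$ is $\bigcap\fp_i$, and every associated prime $\fp$ of $D$ is one of the $\fp_i$. It suffices to show that $D_\fp$ is a field for each such $\fp$, since $D$ embeds in the product of these localizations.

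After localizing at $\fp$, the last non-zero quotient of the filtration is the residue field. The preceding term is therefore the maximal ideal $\fp D_\fp$. Its quotients come from primes strictly contained in $\fp$, so its socle is zero. The socle of $D_\fp$ is non-zero, so it contains a unit. Hence $\fp D_\fp=0$.
\end{proof}

The sequence $\pi_d^{\,n}\to\pi_d\to\pi_1\to0$ given by $t_1,\dots,t_n$ is exact, and taking coinvariants is right exact. So, if all $\Ho_0(H,\pi_d\hot E)$ are finite-dimensional, then
\begin{equation}\label{special}
\Ho_0(H,\pi_1\hot E)=\Ho_0(H,\pi_d\hot E)\otimes_R R/\fm=\hH_0(E)/\fm\hH_0(E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{order} we may assume that $\operatorname{Re}c_i$ is non-decreasing. Put $k=k(\lambda)$ and $\Sch^\circ=\Sch(\RR^n\setminus\{0\})=\ind_P^H1$. Since $\delta_P=|\det|$, (S2) gives
\begin{equation}\label{frob}
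\Ho_0(H,\pi_1\hot\Sch^\circ)=\Ho_0(P,I(\lambda)).
\end{equation}
By (S1) it suffices to show that this space has dimension $\nu(\lambda)$.

The graded pieces of $\pi_d\hot(\Sch/\Sch^\circ)$ are the spaces $\pi_d\otimes\Sym^m$. If $k\notin\NN$, this quotient is acyclic by (S3) and Proposition \ref{origin}. Then \eqref{frob} is one-dimensional by Proposition \ref{RS}. There is no matching in this case, so $\nu(\lambda)=1$ as required.

Let $k\in\NN$. Now $\pi_d\hot(\Sch/\Sch^\circ)$ has the same homology as $\pi_d\otimes\Sym^k$. By Proposition \ref{RS} and the long exact sequence, $\Ho_0(H,\pi_d\hot\Sch)$ has the same dimension as $R/\fm^d$. By \eqref{special} it is a cyclic $R/\fm^d$-module, so it is free of rank one. The transition maps are surjective, and hence $\hH_0(\Sch)\cong\hR$.

All terms in the long exact sequence for $\Sch^\circ\subset\Sch$ are finite-dimensional, so we may pass to the limit in $d$. As $\hH_1(\Sym^k)=0$, we obtain
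$$0\to\hH_0(\Sch^\circ)\to\hR\to\hH_0(\Sym^k)\to0 .$$
Proposition \ref{origin}, Lemma \ref{radical} and the flatness of $\hR$ over $R$ now give
$$\hH_0(\Sch^\circ)\cong\bigcap_w\fp_w\hR=\fa(\lambda)\hR .$$
By \eqref{special}, the space \eqref{frob} is isomorphic to $\fa(\lambda)/\fm\fa(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
Write $I=I(\lambda)=\pi(\lambda')$, where $a_i'=a_i-\frac12$ and $c_i'=c_i+\frac12$, with $\operatorname{Re}c_i$ non-decreasing. The Langlands parameter is conjugate-orthogonal exactly when $k(\lambda')=0$ and $\lambda'$ has a matching. Apply Proposition \ref{origin} to $\lambda'$ with $m=0$. By \eqref{special} and Nakayama's lemma, this condition is equivalent to $(I^*)^H\ne0$.

If it holds, then $k(\lambda)=-n$, so $\lambda$ has no matching and $(I^*)^P$ is a line. This line equals its non-zero subspace $(I^*)^H$. Conversely, $(I^*)^P\neq0$ by Theorem \ref{main}, so the equality forces $I$ to be distinguished. The last assertion follows by pulling functionals back to $I$.
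\end{proof}

\section{Proof of Proposition \ref{RS}}

\begin{lem}\label{reduce}
Suppose that $c_j-a_1\notin\NN$ for $1\le j\le n$. Put $\pi'=\chi_2\times\dots\times\chi_n$ and $H'=GL_{n-1}(\RR)$. Then
$$\Ho_*(H,\pi(\lambda)\hot\Sch_n)\cong\Ho_*(H',\pi'\hot\Sch_{n-1}).$$
\end{lem}

\begin{proof}
We realize $\pi(\lambda)=\chi_1\times\pi'$ on the sections of a bundle over the space $\PP^{n-1}(\CC)$ of lines $\ell$ of column vectors. An element $s$ stabilizing $\ell$ acts on the fibre by
$$\chi_1(s_\ell)\,|s_\ell|^{n-1}\,|\det s_{\CC^n/\ell}|^{-1}\,\pi'(s_{\CC^n/\ell}),$$
where the subscripts denote the induced maps. So $\pi(\lambda)\hot\Sch_n$ is a space of Schwartz sections over $Y=\PP^{n-1}(\CC)\times\RR^n$, where $h(\ell,x)=(h\ell,xh^{-1})$. We divide $Y$ into three invariant parts:
\begin{gather*}
Y_0=\{x\ell\ne0\},\qquad Y_1=\{x\ell=0,\ \ell\ne\bar\ell\},\qquad Y_2=\{x\ell=0,\ \ell=\bar\ell\}.
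\end{gather*}
The submanifold $Y_2$ is closed, and $Y_1$ is closed in its complement. Each of $Y_1,Y_2$ is a vector bundle over a single $H$-orbit $H/S$ of lines, with fibre $\ell^\perp=\{x:x\ell=0\}$. (For $n=1$, $Y_1$ is empty.) Thus the graded pieces in (S3) have the form $\ind_S^HE_j$, where $E_j$ is a space of Schwartz sections over $\ell^\perp$. We show that they are acyclic.

\emph{The part $Y_2$.} Take $\ell=\CC e_1$, so that $S$ is the real parabolic subgroup of type $(1,n-1)$. Let $N$ be its unipotent radical. The element $\diag(r,1,\dots,1)$ fixes $\ell^\perp$ pointwise, acts by $r$ on the conormal spaces and on $\fn$, and has $\delta_S=|r|^{n-1}$. Its generator $\zeta$ therefore acts on $\Lambda^q\fn_\CC\otimes E_j\otimes\delta_S^{-1}$ by the scalar $a_1-c_1+j+q\ne0$. Lemma \ref{vanish} applies.

\emph{The part $Y_1$.} Let $M$ be the real plane with $M_\CC=\ell\oplus\bar\ell$, and choose a real complement to it. Then
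$$S=(\CC^\times\times GL_{n-2}(\RR))\ltimes N,\qquad N=\operatorname{Hom}_\RR(\RR^{n-2},M),$$
where $z\in\CC^\times$ acts by $z$ on $\ell$ and by $\bar z$ on $\bar\ell$. The map $M\to M_\CC/\ell$ is bijective. So the action on $\CC^n/\ell$ maps $N$ isomorphically onto the group $U\le GL_{n-1}(\CC)$ of Theorem \ref{CO}, and it maps $z$ to $\diag(\bar z,1,\dots,1)$.

The group $\CC^\times\ltimes N$ fixes $\ell^\perp$ pointwise. The complexified conormal space is $M_\CC$, on which $N$ acts trivially, and $\delta_S(z)=|z|^{2(n-2)}$. Hence, as a representation of $\CC^\times\ltimes N$, the space $E_j\otimes\delta_S^{-1}$ is the direct sum of the twists of $\pi'\hot\Sch(\ell^\perp)$ by the characters
$$\chi_1(z)|z|^{-(n-2)}z^p\bar z^{\,j-p},\qquad 0\le p\le j.$$
Take $\zeta=z\,\partial/\partial z$. It acts on $\pi'$ as the element $\xi$ of Theorem \ref{CO}. So the $\fn_\CC$-homology of the $p$-th summand is annihilated by
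$$\prod_{i\ge2}\big(\zeta-(a_1-c_i+p)\big).$$
None of the numbers $a_1-c_i+p$ is zero, and Lemma \ref{vanish} applies again.

\emph{The part $Y_0$.} By (S2) and (S3), only the Schwartz sections over $Y_0$ contribute. For $(\ell,x)\in Y_0$ let $u\in\ell$ be the vector with $xu=1$. The map $(\ell,x)\mapsto(\operatorname{Re}u,x)$ makes $Y_0$ a vector bundle over $H/H'$. Its fibre over the base point consists of the lines $\CC(e_n+\sqrt{-1}\,y)$, with $y\in\RR^{n-1}$ a column vector. Trivialize our bundle along this fibre by the matrices $\left(\begin{smallmatrix}1&\sqrt{-1}\,y\\0&1\end{smallmatrix}\right)$. The space of sections over $Y_0$ becomes
$$\ind_{H'}^H\big(\pi'\hot\Sch^{\rm col}_{n-1}\otimes|\det|^{-1}\big),$$
where $\Sch^{\rm col}_{m}$ is the Schwartz space of columns, with $(h\Phi)(y)=\Phi(h^{-1}y)$. The Fourier transform gives
\begin{equation}\label{fourier}
\Sch^{\rm col}_m\otimes|\det|^{-1}\cong\Sch_m .
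\end{equation}
As $H'$ is unimodular, (S2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{RS}]
We use induction on $n$, starting from the trivial case $n=0$. Among the $2n$ numbers
\begin{equation}\label{list}
a_1,\dots,a_n,\quad c_1+\tfrac12,\dots,c_n+\tfrac12
\end{equation}
choose one with the largest real part.

Suppose it is $a_i$. No $j$ satisfies $j\succ i$, so moving $i$ to the first place keeps $\lambda$ standard. By Lemma \ref{order} we may assume $i=1$. All $c_j-a_1$ have negative real part, so Lemma \ref{reduce} and the induction hypothesis give the result.

Suppose it is $c_i+\frac12$. Twist by the automorphism $g\mapsto{}^t\bar g^{-1}$, which preserves $H$. It turns $\Sch_n$ into $\Sch_n^{\rm col}$, and $\pi(\lambda)$ into the principal series of the characters $\chi_j(\bar z)^{-1}$ in reverse order. By \eqref{fourier} it turns $\pi(\lambda)\hot\Sch_n$ into $\pi(\tilde\lambda)\hot\Sch_n$, where
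$$\tilde a_{n+1-j}=c_j+\tfrac12,\qquad\tilde c_{n+1-j}+\tfrac12=a_j .$$
The parameter $\tilde\lambda$ is standard, and the two halves of \eqref{list} have been interchanged. So we are back in the first case.
\end{proof}

\section{Proof of Proposition \ref{origin}}

In this section $\operatorname{Re}c_1\le\dots\le\operatorname{Re}c_n$, and we write $wc=(c_{w(i)})_i$.

The $H$-orbits of complete flags in $\CC^n$ are indexed by the involutions $w\in S_n$; see \cite[Section 4]{K2}. A flag in the orbit of $w$ has an adapted basis with $\bar v_i=v_{w(i)}$. In this basis its stabilizer $S$ consists of the upper triangular matrices with $\bar g_{ij}=g_{w(i)w(j)}$. Thus $S=T_w\ltimes N_w$ with $N_w$ unipotent and
$$T_w=\{\diag(z_1,\dots,z_n):z_{w(i)}=\bar z_i\}.$$
The differentials $e_i$ of the characters $z_i$ form a basis of $\mathfrak t_{w,\CC}^*$. The weights of $\fn_{w,\CC}=\fb\cap w\fb w^{-1}$ form the set
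$$\Phi_w=\{e_i-e_j: i<j,\ w(i)<w(j)\}.$$
The normal space to the orbit is $\fg/(\fb+\fh)$. Taking imaginary parts with respect to $\fh$ identifies it with a real form of $\fg/(\fb+w\fb w^{-1})$. So the weights of the complexified conormal space $\mathcal N_w^*$ also form the set $\Phi_w$, and the orbit has codimension $|\Phi_w|$.

On $T_w$ we have $\delta_B^{1/2}=\prod_{i<j}|z_i/z_j|$. The map $(i,j)\mapsto(w(j),w(i))$ permutes the inversions of $w$ and inverts $|z_i/z_j|$. The inversions therefore contribute $1$ to this product, and $\delta_B^{1/2}=\delta_S$ on $S$.

List the orbits in order of non-increasing dimension. The Schwartz sections over the unions of initial segments give an increasing filtration of $\pi_d(a,c)$. Denote its quotients by $\pi_d(a,c)_w$.

\begin{lem}\label{orbit}
Suppose that $a$ is a permutation of $c$. If $a=wc$ and $a_i\in\ZZ$ for every fixed point $i$ of $w$, then $\Ho_*(H,\pi_d(a,c)_w)$ is the Koszul homology of $R/\fm^d$ with respect to a basis of the linear forms in $\fp_w$. Otherwise $\pi_d(a,c)_w$ is acyclic.
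\end{lem}

\begin{proof}
Put $\chi=\prod_i\chi_i(z_i)$. By (S2) and (S3) we have to compute the $S$-homology of the finite-dimensional representations
$$E_j=\chi\otimes R/\fm^d\otimes\Sym^j\mathcal N_w^*.$$
Write $T_w=K\times T^+$, where $K$ is compact and $T^+$ consists of the elements with positive entries. The complex in (S1) is $(\Lambda^\bullet\mathfrak t^+_\CC\otimes\Lambda^\bullet\fn_{w,\CC}\otimes E_j)_K$. The action of $\mathfrak t^+$ on it is homotopic to zero. Hence only the generalized eigenspace of the trivial character of $T_w$ contributes.

The differential of $\chi$ is $a-wc$. So the weights of $\Lambda^q\fn_{w,\CC}\otimes E_j$ are of the form $a-wc+\beta$, with $\beta$ a sum of $q+j$ elements of $\Phi_w$. The ordering of $c$ gives $\langle\operatorname{Re}wc,\beta\rangle\le0$. If such a weight is zero, then
$$\|\operatorname{Re}c\|^2=\|\operatorname{Re}a\|^2=\|\operatorname{Re}wc-\beta\|^2\ge\|\operatorname{Re}c\|^2+\|\beta\|^2 .$$
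Thus $\beta=0$, $q=j=0$ and $a=wc$.

When $a=wc$, the character $\chi$ is trivial on $T_w$ if and only if $\chi_i(-1)=(-1)^{2a_i}$ equals $1$ at every fixed point $i$. In that case the remaining complex is $\Lambda^\bullet\mathfrak t^+_\CC\otimes R/\fm^d$, and $\mathfrak t_\CC^+$ acts through an isomorphism onto the span of the forms $t_i+t_{w(i)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{origin}]
Extend $\Sym^m$ holomorphically to $G$. Its weights are the $\mu\in\NN^n$ with $\sum\mu_i=m$, each with multiplicity one. Listing them in decreasing lexicographic order gives an increasing $B$-stable filtration. This induces a filtration of $\pi_d\otimes\Sym^m$ with quotients $\pi_d(a+\mu,c)$.

By Lemma \ref{wigner}, such a quotient is acyclic unless $a+\mu$ is a permutation of $c$, which forces $m=k(\lambda)$. Refine the remaining quotients by orbits. By Lemma \ref{orbit}, the piece indexed by $(\mu,w)$ is acyclic unless $w$ is a matching of $\lambda$ and $\mu=\mu_w:=wc-a$. In that case its homology is finite-dimensional, and the limit over $d$ is the Koszul homology of $\hR$ for a regular sequence generating $\fp_w$. This is $\hR/\fp_w\hR$ in degree $0$ and vanishes in higher degrees. All the filtrations are $R$-linear and compatible with changing $d$. The limits of the long exact sequences therefore give every assertion except the last.

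Suppose that $\fp_{w'}\subsetneq\fp_w$ for two matchings. The zero set of $\fp_w$ is spanned by the vectors $e_i-e_{w(i)}$. So $w'$ is the product of $w$ and some disjoint transpositions $(i\,j)$, $i<j$, of fixed points of $w$. For these, $c_i$ and $c_j$ are integers with $c_i\le c_j$, and
$$\mu_{w'}-\mu_w=\sum(c_j-c_i)(e_i-e_j).$$
If this is non-zero, then $\mu_{w'}$ comes before $\mu_w$. If it is zero, the order is that of the orbits. Each of the transpositions increases the number of inversions, so $|\Phi_{w'}|<|\Phi_w|$, and again $w'$ comes first.
\end{proof}

\section{Proof of Theorem \ref{irred}}

It remains to estimate $\nu(\lambda)$, which does not depend on the numbering of the indices.

\begin{prop}\label{gens}
If no two indices of $\lambda$ are comparable under $\succ$, then $\nu(\lambda)\le n$.
\end{prop}

\begin{proof}
Divide the indices into \emph{classes} according to $a_i\bmod\ZZ$. By hypothesis we can number them so that the real parts of $a_i$ and of $c_i$ are both non-decreasing in each class. Put
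$$L_i=\{l\le i: a_l-a_i\in\ZZ\},\qquad U_i=\{j:c_i-a_j\in\NN\}.$$
Then $U_i$ is an initial segment of the class belonging to $-a_i$, and $U_l\subset U_i$ for $l\in L_i$. Call $i$ \emph{odd} if $a_i\in\frac12+\ZZ$. Put $\epsilon_i=1$ for odd $i$ and $\epsilon_i=0$ otherwise. A matching is an involution with $w(i)\in U_i$ for all $i$ and with no odd fixed point.

We may assume that a matching $w$ exists. Then $w(L_i)\subset U_i$, and comparing cardinalities gives
\begin{equation}\label{dagger}
L_i\subset U_i\quad\text{for every odd } i.
\end{equation}
From now on we assume only \eqref{dagger}, which is preserved when indices are deleted. For $p\in R[z]$ define, over the fraction field of $R$,
$$f_i(z)=\frac{\prod_{j\in U_i}(z-t_j)}{\prod_{l\in L_i}(z+t_l)},\qquad
\rho_i(p)=\sum_{l\in L_i}\Res_{z=-t_l}\frac{p(z)f_i(z)}{z^{\epsilon_i}},\qquad g_i=\rho_i(1).$$
Let $[z^r]$ denote a coefficient of the expansion in $R((z^{-1}))$. For odd $i$ put $b_i(z)=\prod_{j\in U_i\setminus L_i}(z-t_j)$. The residue theorem gives
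\begin{equation}\label{gi}
g_i=\begin{cases}[z^{-1}]f_i&\text{if $i$ is not odd},\\
[z^0]f_i-(-1)^{|L_i|}b_i(0)&\text{if $i$ is odd}.\end{cases}
\end{equation}
So $g_i\in R$. Put $\fc=(g_1,\dots,g_n)$. We shall prove that $\fa(\lambda)=\fc$.

First, $\rho_i(p)\in\fc$ for every $p$. Indeed, write $p=p(-t_i)+(z+t_i)p_1$. If $i$ is first in its class, then $\rho_i(p)=p(-t_i)g_i$. If it has a predecessor $i'$, then
$$\rho_i(p)=p(-t_i)g_i+\rho_{i'}\Big(p_1\prod_{j\in U_i\setminus U_{i'}}(z-t_j)\Big),$$
and we use induction on $i$.

\emph{The inclusion $\fc\subset\fa(\lambda)$.} Let $w$ be a matching. Modulo $\fp_w$ the denominator of $f_i$ cancels, because $w(L_i)\subset U_i$. So $f_i$ becomes a polynomial in $z$. If $i$ is odd, the $t_l$ with $l\in L_i$ are non-zero in the domain $R/\fp_w$. Setting $z=0$ in the definition of $f_i$ then shows that the constant term is $(-1)^{|L_i|}b_i(0)$. In both cases $g_i\in\fp_w$ by \eqref{gi}.

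\emph{The inclusion $\fa(\lambda)\subset\fc$.} We use induction on $n$; for $n=0$ both ideals are zero. If some $U_i$ is empty, we may take $i$ first in its class. Then $i$ is not odd and $g_i=1$, so we are done. Assume that no $U_i$ is empty.

Let $J=U_1\setminus\{1\}$ if the index $1$ is odd, and $J=U_1$ otherwise. For $j\in J$ put
$$y_j=t_1+t_j,\qquad \Pi_j=\prod_{l\in J,\ l<j}y_l .$$
Then $g_1$ is a non-zero constant times $\prod_{j\in J}y_j$. Fix $j\in J$. For every $i$ in the class of $j$, the set $U_i$ is a non-empty initial segment of the class of $1$, so $1\in U_i$. Hence the matchings with $w(1)=j$ correspond to the matchings of the parameter obtained by deleting the set of indices $\{1,j\}$. Mark the objects attached to that parameter with a prime. By induction,
$$\fa_j:=\bigcap_{w(1)=j}\fp_w=(y_j)+(g_i':i\ne1,j).$$
We claim that
\begin{equation}\label{colon}
\Pi_j\fa_j\subset\fc+(\Pi_jy_j).
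\end{equation}

Let $i\ne1,j$. Unless $i$ precedes $j$ in the class of $j$, the factors of $f_i$ involving $t_1$ and $t_j$ cancel in pairs modulo $y_j$. Then $g_i'\equiv g_i\pmod{y_j}$ by \eqref{gi}, and $\Pi_jg'_i$ lies in the right side of \eqref{colon}.

Now let $i$ precede $j$ in its class. Put
$$F=\frac{f_i}{z-t_1},\qquad q(z)=\prod_{l\in L_i\cap J}(z+t_l),\qquad p(z)=\frac{q(t_1)-q(z)}{z-t_1}.$$
Then $F\equiv f_i'\pmod{y_j}$, and $q(t_1)$ divides $\Pi_j$. If $i$ is not odd, then $L_i\subset J$ and $qF$ is a polynomial, so
$$\rho_i(p)=q(t_1)\,[z^{-1}]F .$$
If $i$ is odd, then $L_i\cap J=L_i\setminus\{1\}$ and the only pole of $qF$ is at $-t_1$. We have
$$F(0)=-(-1)^{|L_i|}\frac{b_i(0)}{t_1},\qquad
\Res_{z=-t_1}\frac{qF}{z}=(-1)^{|L_i|}q(t_1)\frac{b_i(-t_1)}{t_1},$$
and therefore
$$\rho_i(p)=q(t_1)\Big([z^0]F+(-1)^{|L_i|}\,\frac{b_i(0)-b_i(-t_1)}{t_1}\Big).$$
Here $b_i=(z-t_j)b_i'$ and $|L_i'|=|L_i|-1$. The last fraction is a polynomial congruent to $b_i'(0)$ modulo $y_j$. So in both cases $\rho_i(p)$ is the product of $q(t_1)$ and a polynomial congruent to $g_i'$ modulo $y_j$. As $\rho_i(p)\in\fc$, this proves \eqref{colon}.

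Finally, let $u\in\fa(\lambda)$. Suppose that $u\equiv\Pi_jh\pmod\fc$ for some $h\in R$, as is trivially true for the first $j\in J$. Since $\fc\subset\fa(\lambda)$, we have $\Pi_jh\in\fp_w$ for every matching with $w(1)=j$. No factor of $\Pi_j$ vanishes at $e_1-e_j$, which is a zero of $\fp_w$. Hence $h\in\fa_j$, and \eqref{colon} gives $u\in\fc+(\Pi_jy_j)$. Running through $J$ in increasing order, we obtain $u\in\fc+(g_1)=\fc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
Parts (1) and (2) follow from Theorem \ref{main}, because $V$ is a quotient of $I(\lambda)$ and equals it when $V$ is generic.

The upper bound in (3) is Proposition \ref{gens}. The height of $\fp_w$ is the number of cycles of $w$, which is at least $n/2$. So the lower bound follows from Krull's height theorem. For $0\le r\le n/2$, let $a=c$ consist of $r$ distinct elements of $\frac12+\ZZ$, each taken twice, and $n-2r$ distinct integers. Then $\pi(\lambda)$ is a unitary principal series, so $I(\lambda)$ is irreducible and generic. There is exactly one matching, and it has $n-r$ cycles. Hence $\nu(\lambda)=n-r$.

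For (4) we may assume that a matching exists. Since $k(\lambda)=0$, the matchings are the involutions with $(a_{w(i)},c_{w(i)})=(c_i,a_i)$ for all $i$ and $a_i\in\ZZ$ at the fixed points. For each set $\{(\alpha,\gamma),(\gamma,\alpha)\}$ with $\alpha\ne\gamma$ occurring among the pairs $(a_i,c_i)$, choose a different $\theta\in\sqrt{-1}\,\RR_{>0}$. Replace every $(\alpha,\gamma)$ by $(\theta,-\theta)$ and every $(\gamma,\alpha)$ by $(-\theta,\theta)$. This does not change the set of matchings. The new characters are all unitary, so no two indices are comparable, and Proposition \ref{gens} gives $\nu(\lambda)\le n$.
\end{proof}

\begin{rem}\label{star}
The bound $n$ fails for reducible standard modules. Take $a_i=c_i=i$ for $i<n$, and $(a_n,c_n)=(0,n)$. The matchings are the identity and the transpositions $(i\,n)$. So $\fa(\lambda)$ is the ideal of $n-1$ linearly independent lines in $\CC^n$, and
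$$\dim\big(I(\lambda)^*\big)^P=1+\binom{n-1}2,$$
which exceeds $n$ for $n\ge5$. To settle the case left open in the introduction by this method, one would have to decide which invariant functionals factor through the Langlands quotient.
\end{rem}

\end{document}
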